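# Quarkonium spectra with a Klein-Gordon oscillator plus a Cornell potential: concavity of the radial trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-body Klein-Gordon oscillator gives equally spaced squared masses, whereas the spacings of the low-lying $c\bar c$ and $b\bar b$ levels decrease. We add linear and Coulomb terms, allow unequal quark masses and derive an exact quantization rule. From it we prove, without any expansion, that the radial spacings strictly decrease in every partial wave. For the pure Cornell potential this holds for all levels and all couplings. With the oscillator term it holds above an explicit energy, which lies below the ground state for moderate Coulomb coupling. We also disprove Martin's conjecture that the spacings decrease for every concave potential. The resulting mass bounds are compared with experiment.

## I. INTRODUCTION

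Potential models have been used to describe heavy mesons since the discovery of charmonium. Kang and Schnitzer [1] put a linear potential in a Klein-Gordon equation. Eichten et al. [2] used the Coulomb plus linear (Cornell) potential, and Quigg and Rosner [3] examined power laws. Grunfeld and Rocca [4] then solved the two-body problem for the Klein-Gordon oscillator (KGO) of Bruce and Minning [5], and found

$$M^2=4m^2+4m\omega(2n+l). \tag{1}$$

The radial spacing of $M^2$ in (1) is constant. The measured trajectories are instead concave, as Chen [6] has stressed on the basis of fits and Bohr-Sommerfeld formulas. Cornell terms are the natural remedy, but the levels are then no longer known in closed form. Exact WKB methods and integral equations [7,8] allow one to compute them for given couplings.

There are also rigorous results. Baumgartner, Grosse and Martin [9] established the order of the levels, and Common and Martin [10] proved concavity in $l$ for the nodeless states. The dependence on $n$ has been harder. Martin, Richard and Taxil [11] determined the trend of the $S$-wave spacings for sufficiently small perturbations of the oscillator. Martin's review [12] leaves the non-perturbative problem open, apart from solvable cases such as the linear potential with $l=0$. It conjectures that the $S$-wave spacings decrease for every concave potential. We know of no later proof, even for the Cornell potential.

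In this work we treat

$$V(r)=a^2r^2+\sigma r-\frac{\kappa}{r},\qquad a,\sigma,\kappa\ge 0,\quad a+\sigma>0, \tag{2}$$

which contains both the KGO and the Cornell model. We construct a function $\mathcal N(E)$ that equals $n$ exactly at the $n$-th level, and prove its convexity. The spacings then decrease for all $n$ and $l$ if $a=0$, and for all levels above $-(2l+3)a$ if $a>0$. The pure KGO is the only exception. We also show that Martin's conjecture is false, so that concavity of $V$ cannot by itself explain the observed pattern.

Section II collects the known tools. Section III contains the model and the proofs. In Section IV we compare with the data and state what remains open.

## II. The formalism

In constraint dynamics [13], two spinless particles obey

$$\left[p_i^2-m_i^2-\Phi(x_\perp)\right]\Psi=0,\qquad i=1,2,$$

where $x_\perp$ is the part of $x_1-x_2$ orthogonal to the total momentum. The difference of the two equations fixes the relative energy. In the rest frame there remains

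$$(\vec p^{\,2}+\Phi)\psi=b^2\psi,\qquad M=\varepsilon_1+\varepsilon_2,\qquad \varepsilon_i=\sqrt{m_i^2+b^2}. \tag{3}$$

As in ref. [4], we take $\Phi$ independent of $M$. We assume $m_i^2+b^2>0$. The derivative $dM^2/db^2=2+\varepsilon_1/\varepsilon_2+\varepsilon_2/\varepsilon_1$ is positive and non-increasing, so $M^2$ is an increasing concave function of $b^2$.

For $\Phi=V+V_0$ with constant $V_0$, and $E=b^2-V_0$, the radial equation is

$$u''=\left[\frac{l(l+1)}{r^2}+V(r)-E\right]u. \tag{4}$$

We allow any real $l\ge0$. Two groups of standard facts will be used [14,15].

First, the regular solution is $u=r^{l+1}h(r,E)$ with $h(0,E)=1$. The function $h$ is entire in $r$ and $E$, continuous in the parameters, and of order at most $1/2$ in $E$ at fixed $r$. The eigenvalues $E_0<E_1<\dots$ are continuous in $l,\sigma,\kappa$. The nodes of consecutive eigenfunctions interlace.

Second, define for $a>0$

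$$Y_\pm=r^{-1/2\mp\nu}e^{\pm(ar^2/2+cr)},\qquad c=\frac{\sigma}{2a},\qquad \nu=\frac{E+c^2}{2a},\qquad \vartheta=\frac\pi2 .$$

For $a=0$, rescale $r$ so that $\sigma=1$, and define

$$Y_\pm=r^{-1/4}\exp\left[\pm\left(\tfrac23r^{3/2}-Er^{1/2}\right)\right],\qquad \vartheta=\frac{2\pi}3 .$$

By the Liouville-Green theorem, (4) has unique solutions $d$ and $y$ such that, as $|r|\to\infty$,

$$d\simeq Y_-\ \ \text{for } |\arg r|<\tfrac32\vartheta,\qquad y\simeq Y_+\ \ \text{for } |\arg r-\vartheta|<\tfrac32\vartheta . \tag{5}$$

Here $\simeq$ means that the ratio tends to 1. These relations may be differentiated in $r$. They are uniform in closed subsectors and for $(E,l,\sigma,\kappa)$ in compact sets. Both solutions are entire in $E$ and continuous in the parameters.

Write $W[f,g]=fg'-f'g$. From (5), $W[d,y]=2a$ if $a>0$, and $W[d,y]=2$ if $a=0$. At an eigenvalue, $u$ is a real nonzero multiple of $d$. Hence the entire function $F(E)=W[u,y]$ satisfies

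$$F(E_n)\in\mathbb R\setminus\{0\}. \tag{6}$$

## III. THE MODEL

The oscillator substitution $\vec p\to\vec p\mp if(r)\hat r$ can be made with a general profile $f$, as in one-body studies [16]. It gives $\Phi=f^2-f'-2f/r$. The choice $f=ar$, with $a=m\omega/2$ and $m_1=m_2=m$, reproduces (1). Adding a constant, $f=ar+c$ with $c>0$, yields

$$\Phi=a^2r^2+2ac\,r-\frac{2c}{r}+c^2-3a. \tag{7}$$

Both Cornell terms thus arise from a shift of the profile. We treat the whole family (2), with independent couplings and $\sigma+\kappa>0$. We fix $l$ and write $\Delta_n=E_{n+1}-E_n$.

### A. An exact formula for the spacing

Take the eigenfunctions $u_n,u_{n+1}$ positive near the origin, and put

$$q=u_nu_{n+1},\qquad w=u_n'u_{n+1}-u_nu_{n+1}' .$$

Then $w'=\Delta_nq$, and $w$ vanishes at $0$ and $\infty$. Its extrema lie at the nodes of $q$, where it equals $-u_nu_{n+1}'$ or $u_n'u_{n+1}$. These values are positive by interlacing. So $w>0$, a fact familiar from Darboux transformations [17].

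Let $\bar E=(E_n+E_{n+1})/2$, $V_l=V+l(l+1)/r^2$ and $T=u_n'u_{n+1}'+(\bar E-V_l)q$. Equation (4) gives

$$T'=-V_l'q-\tfrac12\Delta_nw,\qquad q''=2T+4(V_l-\bar E)q .$$

These combine into a hypervirial relation in which the centrifugal term cancels:

$$(2rT-q')'=-(2rV'+4V-4\bar E)\,q-\Delta_n\,rw .$$

We integrate, insert $q=w'/\Delta_n$ and integrate by parts. No boundary terms appear, since $2rT-q'=O(r^{2l+1})$ and $w=O(r^{2l+3})$ at the origin. The result is

$$\Delta_n^2=16a^2+\frac{\int_0^\infty(6\sigma+2\kappa r^{-2})\,w\,dr}{\int_0^\infty r\,w\,dr}>16a^2 . \tag{8}$$

### B. The case $a>0$

We continue the regular solution to the imaginary axis, $u(i\rho)=i^{\,l+1}v(\rho)$. Then $v\simeq\rho^{l+1}$ at the origin, and

$$v''=Qv,\qquad Q=\frac{l(l+1)}{\rho^2}+a^2\rho^2+E-i\left(\sigma\rho+\frac\kappa\rho\right).$$

Multiplying by $\bar v$ and integrating, as in Hille's method for locating zeros [18], we get

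$$\bar v(R)\,v'(R)=\int_0^R\left(|v'|^2+Q|v|^2\right)d\rho . \tag{9}$$

For real $E$ the imaginary part of (9) is negative and decreasing in $R$. Therefore $v$ has no positive zero. Nor can $u$ be a multiple of $y$, which decays along this axis, so $F(E)\ne0$. Since $u=(F/2a)\,d+\text{const}\cdot y$, eq. (5) gives

$$i^{\,l+1}v(\rho)\simeq\frac{F(E)}{2a}\,(i\rho)^{\nu-1/2}\,e^{a\rho^2/2-ic\rho}. \tag{10}$$

Following $\arg v$ continuously from its value $0$ at the origin, we may thus define

$$\beta(E)=\lim_{R\to\infty}\left[\arg v(R,E)+cR\right],\qquad \mathcal N(E)=\frac{E+c^2}{4a}-\frac l2-\frac34-\frac{\beta(E)}\pi . \tag{11}$$

By (10), $-\pi\mathcal N$ is a continuous determination of $\arg F$. Hence $\mathcal N$ is real-analytic on $\mathbb R$, and by (6) $\mathcal N(E_n)$ is an integer.

To identify this integer, replace $(\sigma,\kappa)$ by $(t\sigma,t\kappa)$ with $0\le t\le1$. At $t=0$ we have $E_n=a(4n+2l+3)$, $c=0$ and $v>0$, so $\beta=0$ and $\mathcal N(E_n)=n$. Along the whole path $v$ has no positive zero, $F(E_n)\neq0$, and (10) is uniform. The integer is therefore continuous in $t$, and

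$$\mathcal N(E_n)=n. \tag{12}$$

For equal masses and $V_0=c^2-3a$, this is the exact generalization of (1):

$$M^2=4m^2+4m\omega\left[2n+l+\frac2\pi\,\beta(E_n)\right]. \tag{13}$$

We now determine the shape of $\beta$. Fix $R$ and let $z_k$ be the complex zeros of $E\mapsto v(R,E)$. At $E=z_k$ the left side of (9) vanishes. The imaginary part gives $\operatorname{Im}z_k>0$. The real part gives $\operatorname{Re}z_k\le-(2l+3)a$, because $(2l+3)a$ is the lowest oscillator level in this partial wave.

Since $v(R,E)$ has order less than one in $E$, Hadamard's theorem gives $v(R,E)=v(R,0)\prod_k(1-E/z_k)$. Thus, for real $E$,

$$\frac{\partial}{\partial E}\arg v(R,E)=\sum_k\frac{\operatorname{Im}z_k}{(E-\operatorname{Re}z_k)^2+(\operatorname{Im}z_k)^2}. \tag{14}$$

Each term decreases for $E\ge-(2l+3)a$. On that half-line $\arg v(R,E)$ is concave for every $R$, and so is the limit $\beta$. Therefore $\mathcal N$ is convex there.

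### C. The case $a=0$

We set $\sigma=1$ and continue to the negative axis, $u(e^{i\pi}\rho)=e^{i\pi(l+1)}v(\rho)$. For real $E$, the function $v$ is real and

$$v''=(U-E)v,\qquad U=\frac{l(l+1)}{\rho^2}+\frac\kappa\rho-\rho . \tag{15}$$

This is a scattering problem. Its potential is decreasing and convex, although the original $V$ is concave.

By (5), $\eta(\rho)=e^{i\pi/4}y(e^{i\pi}\rho)$ solves (15) and satisfies

$$\eta\simeq\rho^{-1/4}e^{-i\xi},\qquad \xi=\tfrac23\rho^{3/2}+E\rho^{1/2}.$$

Since $W[\bar\eta,\eta]=-2i$, we can write $\eta=|\eta|e^{-i\varphi}$, with $|\eta|^2\varphi'=1$ and $\varphi-\xi\to0$ at infinity. Let $\rho_1<\rho_2<\dots$ be the positive zeros of $v$. The phase shift $\delta(E)$ is fixed by

$$v=A\,|\eta|\sin(\varphi+\delta),\qquad \varphi(\rho_k)+\delta=k\pi, \tag{16}$$

with $A>0$. It is continuous in $(E,l,\kappa)$, because $\varphi$ and the simple zero $\rho_1$ are.

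From (16), $W[v,\eta]=-Ae^{i\delta}$. Using $d/dr=-d/d\rho$, we find

$$F=Ae^{-i\pi\mathcal N},\qquad \mathcal N(E)=-\frac{\delta(E)}{\pi}-l-\frac34 . \tag{17}$$

Again $\mathcal N$ is real-analytic on $\mathbb R$, and $\mathcal N(E_n)$ is an integer. By continuity this integer does not depend on $l$ or $\kappa$.

For $l=\kappa=0$, let $-\alpha_j$ be the $j$-th zero of $\mathrm{Ai}$. Then $E_n=\alpha_{n+1}$, $v\propto\mathrm{Ai}(-\rho-E_n)$ and $\rho_k+E_n=\alpha_{n+1+k}$. Now $\tfrac23\alpha_j^{3/2}=(j-\tfrac14)\pi+o(1)$, and $\xi=\tfrac23(\rho+E)^{3/2}+o(1)$. It follows that $\delta(E_n)=-(n+\tfrac34)\pi$. So (12) holds for $a=0$ as well.

To prove convexity, we denote $\partial/\partial E$ by a dot and introduce

$$K=\int_0^\rho v^2,\qquad S=v'^2+(E-U)v^2,\qquad I=\frac KS,\qquad g=1+U'I .$$

Here $S>0$, because $S\simeq(l+1)\rho^{2l}$ at the origin and $S'=-U'v^2\ge0$. Direct differentiation gives

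$$SI'=gv^2,\qquad v'\dot v-v\dot v'=K .$$

The second relation implies $2v\dot vS-v^2\dot S=2vv'K-v^4$. Differentiating $S\dot I=\dot K-I\dot S$ and $SII'=gIv^2$, we then obtain

$$(S\dot I)'=\frac gS\left(2v\dot vS-v^2\dot S\right)=2gIvv'-v^2I',$$

$$(SII')'=2gIvv'+v^2\left(gI'+U'II'+U''I^2\right).$$

Their difference is

$$\left[S\,(II'-\dot I)\right]'=2S\,I'^2+U''I^2v^2\ \ge 0 . \tag{18}$$

The bracket vanishes at the origin, where $I=O(\rho^3)$ and $g$ and $\dot S$ are bounded. Hence $II'-\dot I\ge0$ for all $\rho>0$.

At a zero of $v$ we have $\dot\rho_k=-\dot v/v'=-I(\rho_k,E)$. Consequently $\ddot\rho_k=II'-\dot I\ge0$, and every zero is a convex function of $E$. For $k=1$ this corresponds to the known convexity of the ground state energy in the position of a wall [19].

Finally, (16) gives $\tfrac23(\rho_k+E)^{3/2}=k\pi-\delta+o(1)$. With $t_k=(3k\pi/2)^{2/3}$, this means

$$-\delta(E)=\lim_{k\to\infty}t_k^{1/2}\left[\rho_k(E)+E-t_k\right].$$

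A pointwise limit of convex functions is convex. Thus $\mathcal N$ is convex on the whole real line.

### D. The spacing theorem

In both cases the convexity is strict. Otherwise $\mathcal N$ would be affine on an interval, and by analyticity on all of $\mathbb R$. By (12) and (8), we would have $E_n=E_0+n\Delta_0$ with $\Delta_0>4a$. But for every $a'>a$ one has $V\le a'^2r^2+\text{const}$, so the min-max principle gives $\limsup E_n/n\le4a$. This is a contradiction.

By (12), $1/\Delta_n$ is the slope of the chord of $\mathcal N$ over $[E_n,E_{n+1}]$. These slopes strictly increase wherever $\mathcal N$ is strictly convex. In particular $\Delta_n$ has a limit, which equals $4a$ by (8) and the bound on $E_n/n$. Using the concavity of $M^2$ in $b^2$, we arrive at the main result.

**Theorem.** *For the potential (2) with $\sigma+\kappa>0$ and any $l\ge0$, the spacings satisfy $\Delta_n>4a$ and $\Delta_n\to4a$. If $a=0$, or if $E_n\ge-(2l+3)a$, then*

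$$E_{n+2}-E_{n+1}<E_{n+1}-E_n, \tag{19}$$

*and, for arbitrary quark masses,*

$$M_{n+2}^2<2M_{n+1}^2-M_n^2 . \tag{20}$$

Comparison with the Coulomb problem gives $E_0>-\kappa^2/(2l+2)^2$. For $a>0$ the condition therefore excludes at most finitely many pairs $(n,l)$, and none if $\kappa^2\le12a$. For the shifted oscillator (7), the operator $\vec p^{\,2}+\Phi$ is non-negative by construction, so $E_0\ge3a-c^2$. No level is then excluded if $c^2\le6a$.

### E. Concavity of the potential is not enough

Take $l=0$, $s>1$, and the increasing concave potential

$$V=s^3r\quad(r\le R),\qquad V=s^3R+r-R\quad(r\ge R). \tag{21}$$

Write $Z=\mathrm{Bi}+i\,\mathrm{Ai}=\mathcal Me^{i\theta}$. On the negative axis $\mathcal M'>0$ and $\theta'=-1/(\pi\mathcal M^2)$. Moreover $\theta'\to-\infty$ and $\theta''\to0$ at $-\infty$ [20].

Put $\epsilon=E-s^3R$, $X=-\epsilon/s^2$, $A_0=\mathrm{Ai}(-\epsilon)$ and $A_1=\mathrm{Ai}'(-\epsilon)$. The decaying solution is $\mathrm{Ai}(r-R-\epsilon)$ for $r\ge R$. Matching value and slope, it continues to $r\le R$ as

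$$\pi\operatorname{Im}\left[\bar G\,Z\big(X+s(r-R)\big)\right],\qquad G(\epsilon)=A_0Z'(X)-\frac{A_1}{s}Z(X)\neq0 .$$

With $\chi=-\arg G$, the eigenvalues are exactly the solutions of

$$\Theta(\epsilon)\equiv\theta(X-sR)+\chi(\epsilon)\in\pi\mathbb Z. \tag{22}$$

Let $\lambda=1-s^{-3}$. The Airy equation gives $\dot G=-\lambda\,(A_1Z'+\epsilon A_0Z/s)$. At $\epsilon=\alpha_1$, where $A_0=0$, it follows that

$$\dot G/G=\lambda s\,Z'/Z,\qquad \ddot G/G=-\lambda^2\alpha_1 .$$

The last quantity is real. Therefore, at that point,

$$\dot\chi=-\lambda s\,\theta'(X)>0,\qquad \ddot\chi=2\lambda^2s^2\,\theta'(X)\frac{\mathcal M'(X)}{\mathcal M(X)}<0 .$$

These signs persist on a compact interval $J$ around $\alpha_1$, which does not depend on $R$. As $R\to\infty$ we have $\dot\Theta\to\infty$ and $\ddot\Theta\to\ddot\chi$, uniformly on $J$. For large $R$, the function $\Theta$ is thus increasing and strictly concave on $J$, and it crosses as many multiples of $\pi$ as we wish.

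*The spacings of (21) therefore increase over arbitrarily many consecutive levels.* This disproves the conjecture on concave potentials in Section 3 of ref. [12]. The inequalities are strict, so they survive a small smoothing of the corner.

The example also bears on the expectation [12] that the wave function at the origin decreases with $n$ for concave $V$. In the variable $r-R$, changing $R$ only moves the wall. Normalized states thus obey $u_n'(0)^2=-\partial\epsilon_n/\partial R$, and (22) gives

$$\frac1{u_n'(0)^2}=\frac1{s^3}+\frac{\dot\chi}{s\,|\theta'(X-sR)|}.$$

The right side decreases with $\epsilon$ on $J$, so $u_n'(0)^2$ increases along these levels.

## IV. RESULTS AND CONCLUSIONS

Table I compares the measured spacings [21] with the constant value $8m\omega$ given by (1), using the parameters in the tables of ref. [4]. Each measured sequence decreases, as the theorem requires. No choice of $m$ and $\omega$ in (1) gives this behaviour. In the equal-mass model, $8m\omega=16a$ is instead the limit that the spacings of $M^2$ approach from above. The Cornell terms also lift the degeneracy in $2n+l$, by ref. [9].

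Inequality (20) contains no parameter, so two measured levels bound the next one. Table II lists these bounds. The usual $3S$ and $3P$ assignments and the $\Upsilon(4S)$ satisfy them. The $\psi(4415)$ taken as $4S$ and the $\Upsilon(10860)$ taken as $5S$ do not. Within the range of the theorem, no readjustment of masses or couplings can remove these two discrepancies. They call for another assignment, as already proposed for the $\psi(4415)$ [22], or for effects omitted here, such as spin forces and open decay channels.

To conclude, we have extended the spectrum (1) to the exact rule (12) and proved that the Cornell terms make the radial trajectories strictly concave. Since (4) is also the Schrödinger equation, (19) applies to the non-relativistic Cornell model for all couplings, all $n$ and all $l$.

We have made no numerical fit. Two questions remain open: the finitely many levels below $-(2l+3)a$ when $a>0$, and the separate conjecture recorded in ref. [12] that the sign of $\left[r^5(V'/r)'\right]'$ controls the $S$-wave spacings of any monotone potential. That quantity has no fixed sign for (21), so our counterexample does not decide it.

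## References

1. J. S. Kang and H. J. Schnitzer, Phys. Rev. D **12**, 841 (1975).
2. E. Eichten, K. Gottfried, T. Kinoshita, K. D. Lane and T.-M. Yan, Phys. Rev. D **17**, 3090 (1978).
3. C. Quigg and J. L. Rosner, Phys. Rep. **56**, 167 (1979).
4. A. G. Grunfeld and M. C. Rocca, arXiv:hep-ph/9706317.
5. S. Bruce and P. Minning, Nuovo Cimento A **106**, 711 (1993).
6. J.-K. Chen, arXiv:1807.11003.
7. K. Ito and H. Shu, arXiv:1910.09406.
8. O. Morikawa and S. Ogawa, arXiv:2510.11766.
9. B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146**, 363 (1984); Nucl. Phys. B **254**, 528 (1985).
10. A. K. Common and A. Martin, Europhys. Lett. **4**, 1349 (1987).
11. A. Martin, J.-M. Richard and P. Taxil, Nucl. Phys. B **329**, 327 (1990).
12. A. Martin, arXiv:0705.2353, Sections 3 and 4.
13. I. T. Todorov, Phys. Rev. D **3**, 2351 (1971); H. W. Crater and P. Van Alstine, Ann. Phys. (N.Y.) **148**, 57 (1983).
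14. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chapters 5 and 6.
15. Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975); P. Dorey, C. Dunning and R. Tateo, arXiv:hep-th/0703066. The use of solutions that decay in rotated sectors comes from these works.
16. Y. Yang et al., arXiv:2106.12225.
17. V. E. Adler, Theor. Math. Phys. **101**, 1381 (1994).
18. E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, 1976).
19. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); H. Koch, arXiv:1502.07290.
20. *NIST Digital Library of Mathematical Functions*, Section 9.8.
21. S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).
22. B.-Q. Li and K.-T. Chao, Phys. Rev. D **79**, 094004 (2009).

**TABLE I.** Measured masses (GeV) and radial spacings $M_{n+1}^2-M_n^2$ (GeV$^2$).

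| Family | Masses | Measured spacings | Pure KGO [4] |
|---|---|---|---|
| $\psi(1S\text{–}3S)$ | 3.097, 3.686, 4.040 | 4.00, 2.74 | 4.62 |
| $\Upsilon(1S\text{–}4S)$ | 9.460, 10.023, 10.355, 10.579 | 10.97, 6.77, 4.69 | 4.67 |
| $\chi_{b1}(1P\text{–}3P)$ | 9.893, 10.255, 10.513 | 7.29, 5.36 | 4.67 |

**TABLE II.** Upper bounds (GeV) from (20), using the central values of the two preceding levels. The $B_c$ inputs are 6.274 and 6.871 GeV.

| Level | Upper bound | Mass of the usual candidate |
|---|---|---|
| $\psi(3S)$ | 4.193 | 4.040 |
| $\psi(4S)$ | 4.365 | 4.415 (above the bound) |
| $\Upsilon(3S)$ | 10.556 | 10.355 |
| $\Upsilon(4S)$ | 10.677 | 10.579 |
| $\Upsilon(5S)$ | 10.798 | 10.885 (above the bound) |
| $\chi_{b1}(3P)$ | 10.605 | 10.513 |
| $\chi_{b1}(4P)$ | 10.765 | none in ref. [21] |
| $B_c(3S)$ | 7.420 | none in ref. [21] |
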